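\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\z}{\mathbf z}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\title[Travel time differences at three receivers]{Inverse problem of travel time differences at three receivers on a compact Riemannian manifold with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every compact Riemannian manifold with boundary is determined up to isometry by the statistics of travel time differences at three movable boundary receivers. The sources are random, their distribution is unknown, and no source has to be recorded at more than three points. The number three does not depend on the dimension. If the boundary is strictly convex, the receivers may stay in an arbitrarily small open set.

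The conclusion remains true for unassociated arrival times with missed and false detections, unsynchronized clocks, and timing errors of unknown distribution. For simple manifolds we also prove a H\"older stability estimate.
\end{abstract}

\maketitle

\section{Introduction}
Let a Riemannian manifold $(M,g)$ with boundary model the Earth, so that the distance $d$ is the travel time. A point source that goes off at the point $p$ and the time $s$ is first noticed by a receiver $z\in\p M$ at the time $s+d(p,z)$. Since $s$ is unknown, the geometric information is contained in the \textit{travel time difference function}
\[
D_p(z,w):=d(p,z)-d(p,w),\qquad z,w\in\p M .
\]
De Hoop and Saksala \cite{HS} proved that the collection of these functions determines $(M,g)$ under a visibility condition, and Ivanov \cite{I2} removed the condition.

To measure even one function $D_p$, one has to record the same event, without error, at a dense set of receivers. One also has to decide which of the arrivals at different receivers belong to this event. In a microseismic survey an event is recorded by a few receivers, the times are inexact, and the arrivals of many events are mixed. In this paper we show that the manifold is still determined. Three receivers at a time are enough, although for $\dim M\geq3$ three arrival times do not locate an event even in a known medium.

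\bigskip
The setting is as follows. Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $n\geq2$ with non-empty smooth boundary, and let $\Gamma\subset\p M$ be open and non-empty. A \textit{source distribution} is any Borel probability measure $\mu$ on $M$ with $\mu(\p M)=0$. It may be singular or have atoms. For a triple $\z=(z_0,z_1,z_2)\in\Gamma^3$ we define a probability measure on $\R^2$ by
\[
P_\z:=\text{the law of }\big(D_p(z_0,z_1),D_p(z_0,z_2)\big)\text{ when $p$ has the law $\mu$}.
\]
This is the histogram obtained by leaving three receivers at $\z$ for a long time. The \textit{three receiver data} are
\begin{equation}\label{eq:data}
\big(\Gamma,\ (P_\z)_{\z\in\Gamma^3}\big).
\end{equation}
The measure $\mu$ is not given. Different triples may have recorded different events.

\begin{definition}
The three receiver data of $(M_1,g_1,\mu_1)$ on $\Gamma_1$ and of $(M_2,g_2,\mu_2)$ on $\Gamma_2$ coincide, if there is a diffeomorphism $\phi:\Gamma_1\to\Gamma_2$ such that $P^1_\z=P^2_{\phi(\z)}$ for all $\z\in\Gamma_1^3$.
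\end{definition}

We consider two measurement geometries:
\begin{itemize}
\item[(A)] $\Gamma_i=\p M_i$ for $i=1,2$, and the boundaries are arbitrary;
\item[(B)] $\p M_i$ is strictly convex for $i=1,2$, and the sets $\Gamma_i$ are arbitrary.
\end{itemize}
Neither of them restricts the topology, the conjugate points or the trapped geodesics. Our main result is the following.

\begin{theorem}\label{th:main}
Assume \textup{(A)} or \textup{(B)}, and let $\mu_i$ be source distributions with $\operatorname{supp}\mu_i=M_i$. If the three receiver data coincide, then there is a Riemannian isometry $\Psi:(M_1,g_1)\to(M_2,g_2)$ such that $\Psi|_{\Gamma_1}=\phi$ and $\Psi_*\mu_1=\mu_2$.
\end{theorem}

Since only statistics of order three are used, the arrivals need not be sorted into events. Let the events $(p_j,s_j)$ form a Poisson process on $M\times\R$ with intensity $\rho\,\mu\otimes ds$, $\rho>0$. The receiver $z$ detects the $j$th event with probability $q_z>0$, and it then records the time
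\[
s_j+d(p_j,z)+\epsilon_{j,z}.
\]
The error $\epsilon_{j,z}$ has an arbitrary law $\nu_z$, which may contain a clock offset. The receiver also records false alarms, which form a Poisson process of rate $b_z\geq0$. All detections, errors and false alarm processes are independent of each other and of the events. The output is an unlabeled list of times, called \textit{picks}. For $f\in C_c(\R)$ let $N_z(f)$ be the sum of $f$ over the picks at $z$. For distinct receivers we define the \textit{triple correlation}
\begin{equation}\label{eq:corr}
\mathcal C_\z(f_0,f_1,f_2):=\E\prod_{k=0}^2\big(N_{z_k}(f_k)-\E N_{z_k}(f_k)\big).
\end{equation}
By the ergodic theorem it is almost surely obtained from one record by averaging in time.

\begin{theorem}\label{th:picks}
Assume \textup{(A)} or \textup{(B)}, and let $\operatorname{supp}\mu_i=M_i$. Suppose that a diffeomorphism $\phi:\Gamma_1\to\Gamma_2$ satisfies $\mathcal C^1_\z=\mathcal C^2_{\phi(\z)}$ for all triples of distinct points. Then the conclusion of Theorem \ref{th:main} holds. The quantities $\rho,q_z,b_z,\nu_z$ may be different in the two models and may depend on $z$ in an arbitrary way.
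\end{theorem}

A manifold is \textit{simple} if its boundary is strictly convex and it has neither trapped geodesics nor conjugate points. For such manifolds the determination from \eqref{eq:data} is stable. We write $W_1$ for the Wasserstein distance.

\begin{theorem}\label{th:stab}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be simple manifolds with the same boundary $\Sigma$ and the same induced metric on $\Sigma$. Let $\mu_1,\mu_2$ be any source distributions, and set $\delta=\sup_{\z\in\Sigma^3}W_1(P^1_\z,P^2_\z)$. Then there is a coupling $\pi$ of $\mu_1$ and $\mu_2$ such that
\[
\iint|d_1(p,p')-d_2(q,q')|\,d\pi(p,q)\,d\pi(p',q')\leq C\delta^{\alpha},\qquad \alpha=\frac1{10(n+1)(2n+3)} .
\]
The constant $C$ depends only on $(M_1,g_1)$.
\end{theorem}

This is an estimate for the Gromov--Wasserstein distance, and it requires no a priori bounds for $g_2$. As we explain at the end of Section \ref{se:stab}, it gives a polynomial rate of convergence in the number of recorded events.

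Theorem \ref{th:main} implies the main theorem of \cite{HS} without the visibility condition. Indeed, if two manifolds have the same collection $\{D_p:p\in M^{int}\}$, we may give positive weights to a dense sequence in this collection, and the resulting three receiver data coincide.

We also point out what is not proved here. The metric is recovered only where there are sources, and only first arrivals are modeled. The exponent $\alpha$ is not expected to be optimal. If the probability of detection depends on the position of the source relative to the receivers, we use four receivers and exact times, see Proposition \ref{pr:four}. Finally, we do not know whether two receivers suffice in Theorem \ref{th:main}.

\subsection*{Background}

\subsubsection{Geometric inverse problems with interior sources}
The travel time functions $d(p,\cdot)|_{\p M}$, $p\in M$, determine a compact manifold \cite{KKL}. For a strictly convex boundary their restrictions to an open subset are enough \cite{PS}. Travel time differences were introduced in \cite{LS} for an open observation set in a closed manifold, and they were studied further in \cite{I1,HS,I2}. Lipschitz stability estimates are proved in \cite{ILS,IKLSS}, and the recent paper \cite{ISTU} reduces unlabeled waves of point sources to travel time data. In all of these works the signal of each source is given separately on the whole observation set.

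The work closest to Theorem \ref{th:picks} is \cite{HILS}. There one observes the union, in $\p M\times\R$, of the graphs of the exact arrival time functions of many sources. The manifold is assumed to be simple, and the graphs are separated using their smoothness. This needs simultaneous measurements on the whole boundary, and it is not available for the picks of three receivers. Correlations of full waves, generated by white noise and observed in an open set, are used in \cite{HLOS}.

\subsubsection{Microseismicity}
In seismology the grouping of picks into events is called phase association. It precedes event location and tomography, and it becomes difficult when the events are weak and frequent \cite{Ross}. Unknown delays at the stations are another classical difficulty, and they are one motivation for the double difference method \cite{WE}. Theorem \ref{th:picks} shows that, in the model above, neither association nor calibration is needed to determine the metric and the distribution of seismicity.

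\section{Proof of the main theorem}
We identify $\Gamma_1$ and $\Gamma_2$ by $\phi$ and denote both by $\Gamma$. The index $i$ is omitted from statements that concern one manifold. We write $r_p=d(p,\cdot)|_{\p M}$ and
\[
\D:M\to C(\Gamma\times\Gamma),\qquad \D(p)=D_p|_{\Gamma\times\Gamma}.
\]
This map is $2$--Lipschitz for the supremum norm. When a point $z_0\in\Gamma$ has been fixed, we set
\[
Y_p(z):=D_p(z_0,z)=d(p,z_0)-d(p,z).
\]

\subsection{Outline of the proof of the main theorem}
The main step is to recover the law of the whole random function $\D(p)$ from \eqref{eq:data}. First we let $z_1$ approach $z_0$. Two close receivers see only one component of the arrival direction at $z_0$. However, the Cram\'er--Wold device \cite{CW} combines the different components and gives the joint law of the full arrival direction and $Y_p(z_2)$.

Next we condition on the arrival direction. The source then lies on one geodesic, and along it all the numbers $Y_p(z_2)$ increase with the depth of the source. Hence the values at different points $z_2$ can be matched by their quantiles, although they were never measured together. This is the classical monotone coupling, see \cite[Section 2.2]{V}. If the boundary is not convex, shortest paths can branch after touching it, and this needs an additional argument.

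Finally we recover the topology, the smooth structure and the metric from the set $\D(M)$. In case (A) this part is known \cite{I2}. We give a short proof that covers both cases.

\subsection{Shortest paths to the boundary}
Shortest paths are parametrized by arc length. They are $C^1$--smooth \cite{AA}, and they are geodesics in $M^{int}$. In particular, a shortest path that arrives at $\p M$ transversally ends there. If $\p M$ is strictly convex, a shortest path can meet $\p M$ only at its end points, and only transversally.

\begin{lemma}\label{le:direction}
Let $z_0\in\p M$ and $p\neq z_0$. Let $\psi$ be a function on $\p M$ that is differentiable at $z_0$, and suppose that $r_p-\psi$ has a local minimum at $z_0$. Then the initial velocity $v$ of any shortest path from $z_0$ to $p$ satisfies
\[
\langle v,e\rangle=-d\psi(e),\qquad e\in T_{z_0}\p M .
\]
\end{lemma}
\begin{proof}
Let $c$ be the path. We use a half-ball chart centered at $z_0$ in which $g(z_0)$ is Euclidean. For fixed $s\in\R$ and $t\downarrow0$ we have
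\[
\psi(tse)-\psi(0)\leq r_p(tse)-r_p(0)\leq d(tse,c(t))-t\leq t(|v-se|-1)+o(t).
\]
Thus $s\,d\psi(e)\leq|v-se|-1$ for all $s$. Equality holds at $s=0$, so the derivatives at $s=0$ agree.
\end{proof}

The lemma applies to $\psi=r_p$ whenever $r_p$ is differentiable at $z_0$. Notice that a unit vector that does not point out of $M$ is determined by its tangential part.

The next lemma is the monotonicity on which the proof is based. Closely related observations appear in \cite[Lemma 2.9]{LS} and \cite[Lemma 4.1]{I2}.

\begin{lemma}\label{le:monotone}
Let $c$ be a shortest path from $z_0$ to $p$ that is transversal to $\p M$ at $z_0$. Let $q=c(t)\neq p$, where $t>0$ and $c((0,t])\subset M^{int}$. Then $Y_p(z)>Y_q(z)$ for every $z\in\p M\setminus\{z_0\}$.
\end{lemma}
\begin{proof}
We have $Y_p(z)-Y_q(z)=d(p,q)+d(q,z)-d(p,z)\geq0$. Suppose that equality holds. Follow $c$ backwards from $p$ to $q$ and continue by a shortest path to $z$. The resulting path is shortest, so it is a geodesic at $q$ and keeps following $c$ until it reaches the boundary. It arrives at $z_0$ transversally and ends there. Hence $z=z_0$.
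\end{proof}

We call $(p,z)\in M^{int}\times\p M$ a \textit{regular pair} if there is only one shortest path from $p$ to $z$, this path meets $\p M$ only at $z$ and transversally, and its end points are not conjugate.

\begin{lemma}\label{le:regular}
\begin{enumerate}
\item The regular pairs form an open set on which $d$ is smooth. Near a regular pair the map $z\mapsto d_p\,d(p,z)\in S_p^*M$ is a local diffeomorphism.
\item If $z$ is a closest boundary point to $p\in M^{int}$, then $(p,z)$ is regular.
\item If $\p M$ is strictly convex and $p\in M^{int}$, then $(p,z)$ is regular for a dense set of $z\in\p M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v\in S_pM$ be the initial velocity of the path. By transversality the first exit time and the exit point are smooth near $(p,v)$. Since there is no conjugacy, the exit point is a local diffeomorphism as a function of the direction. Let $(p_j,z_j)\to(p,z)$. By uniqueness, shortest paths from $p_j$ to $z_j$ converge to the given path. They are geodesics near $p$, so their initial velocities converge to $v$. For large $j$ they therefore reach $\p M$ transversally and end at their first exit. The claim follows from the inverse function theorem and the first variation formula.

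(2), (3) Suppose that $\psi$ is smooth, that $r_p-\psi$ has a local minimum at $z$, and that every shortest path from $p$ to $z$ meets $\p M$ only at $z$ and transversally. We show that $(p,z)$ is regular. By Lemma \ref{le:direction} the shortest path $\gamma:[0,\ell]\to M$ is unique. It minimizes the length minus the value of $\psi$ at the end point among nearby curves from $p$ to $\p M$. The second variation is thus a non-negative form
\[
I(V,V)=\int_0^\ell\big(|V'|^2-\langle R(V,\dot\gamma)\dot\gamma,V\rangle\big)\,dt+B(V(\ell),V(\ell))
\]
on all normal fields with $V(0)=0$, where $B$ is some symmetric bilinear form. If a Jacobi field $J$ vanishes at both ends, then $I(J,J)=0$. Hence $0=I(J,V)=\langle J'(\ell),V(\ell)\rangle$ for all $V$, and $J=0$.

For (2) we take $\psi=0$. A shortest path to a closest boundary point has no other boundary points, and it is normal to $\p M$ by Lemma \ref{le:direction}. For (3), given an open set in $\p M$, we let $\psi$ be a large multiple of a non-negative bump function supported in it. Then $r_p-\psi$ attains its minimum in this set.
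\end{proof}

Part (2) is also contained in \cite[Section 2.1]{KKL}. In both cases (A) and (B), the open sets
\[
\mathcal R(z_0):=\{p\in M^{int}:(p,z_0)\text{ is regular}\}
\]
cover $M^{int}$ when $z_0$ runs over any dense subset of $\Gamma$.

\begin{lemma}\label{le:injective}
Let $p\in\mathcal R(z_0)$ and $q\in M\setminus\{p\}$. If $r_q$ is differentiable at $z_0$ and $dr_q(z_0)=dr_p(z_0)$, then $Y_q(z)\neq Y_p(z)$ for all $z\in\p M\setminus\{z_0\}$. Moreover, in cases \textup{(A)} and \textup{(B)} the map $\D$ is a topological embedding.
\end{lemma}
\begin{proof}
Since $r_{z_0}$ is not differentiable at $z_0$, we have $q\neq z_0$. By Lemma \ref{le:direction}, shortest paths from $z_0$ to $p$ and to $q$ start with the same velocity. The first one does not return to the boundary, so one of them is an initial segment of the other. The first claim follows from Lemma \ref{le:monotone}.

Let $\D(p)=\D(q)$, that is, let $r_p-r_q$ be constant on $\Gamma$. If one of the points is interior, the first claim gives $p=q$. Let $p,q\in\p M$. In case (A), the point $p$ is the only minimum point of $r_p$, so $p=q$. In case (B), choose $z_0\in\Gamma\setminus\{p,q\}$ where the Lipschitz function $r_p$ is differentiable. Then $p$ and $q$ are both the exit point of the same geodesic from $z_0$. Thus $\D$ is injective. It is an embedding since $M$ is compact.
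\end{proof}

\subsection{The law of the travel time difference function}
The support of $\mu_i$ plays no role in the following proposition.

\begin{proposition}\label{pr:law}
Assume \textup{(A)} or \textup{(B)}, and suppose that $g_1$ and $g_2$ induce the same metric on $\Gamma$. If the three receiver data of source distributions $\mu_1,\mu_2$ coincide, then $(\D_1)_*\mu_1=(\D_2)_*\mu_2$.
\end{proposition}

The set of pairs $(p,z)$ such that $r_p$ is differentiable at $z$ is Borel. By the theorems of Rademacher and Fubini, almost every $z_0\in\Gamma$ has the following property: for $i=1,2$ the function $r_p$ is differentiable at $z_0$ for $\mu_i$--almost every $p\in M_i$. We call such a point \textit{admissible} and fix one. The \textit{arrival direction} of $p$ is
\[
\xi(p):=dY_p(z_0)\in T^*_{z_0}\Gamma,\qquad|\xi(p)|\leq1 .
\]

\begin{lemma}\label{le:joint}
For every $z\in\Gamma$ the pair $(\xi(p),Y_p(z))$ has the same law under $\mu_1$ and $\mu_2$.
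\end{lemma}
\begin{proof}
Let $e\in T_{z_0}\Gamma$ and $\lambda\in\R$, and choose a curve $c$ in $\Gamma$ with $c(0)=z_0$ and $\dot c(0)=e$. By dominated convergence
\[
\int\exp\big(i\xi(p)(e)+i\lambda Y_p(z)\big)\,d\mu(p)=\lim_{t\to0}\int_{\R^2}\exp\big(iy_1/t+i\lambda y_2\big)\,dP_{(z_0,c(t),z)}(y).
\]
The left hand side is the characteristic function of the pair.
\end{proof}

Let $\sigma$ be the common law of $\xi(p)$. We disintegrate $\mu_i=\int\kappa_i^\xi\,d\sigma(\xi)$, where the probability measure $\kappa_i^\xi$ is concentrated on $\{p\in M_i^{int}:\xi(p)=\xi\}$. By Lemma \ref{le:joint} and the uniqueness of disintegration, for $\sigma$--almost every $\xi$,
\begin{equation}\label{eq:marginals}
Y_p(z)\text{ has the same law under $\kappa_1^\xi$ and $\kappa_2^\xi$, for every }z\in\Gamma .
\end{equation}
Here one first takes $z$ in a countable dense set and then uses the continuity in $z$.

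Fix such a $\xi$ with $|\xi|<1$. Let $\gamma_i$ be the geodesic of $M_i$ that starts from $z_0$ with the inward unit velocity whose tangential part is $\xi$. We set
\[
I_i=\{t>0:\gamma_i((0,t])\subset M_i^{int},\ d_i(z_0,\gamma_i(t))=t\},\qquad T_i=\gamma_i(I_i).
\]
Let $S_i$ be the set of points $p\in M_i^{int}\setminus T_i$ with $\xi(p)=\xi$. By Lemma \ref{le:direction}, a shortest path from $z_0$ to a point of $S_i$ follows $\gamma_i$ until it meets the boundary again, at $y_i=\gamma_i(\tau_i)\neq z_0$. The point $y_i$ is the same for all these paths, and
\begin{equation}\label{eq:shadow}
Y_p(y_i)=\tau_i,\qquad p\in S_i .
\end{equation}
In case (B) the set $S_i$ is empty. By Lemma \ref{le:monotone}, for each $z\neq z_0$,
\begin{equation}\label{eq:order}
Y_{\gamma_i(t)}(z)<Y_{\gamma_i(t')}(z)<Y_p(z),\qquad t<t'\text{ in }I_i,\quad p\in S_i .
\end{equation}
We write $F_i:M_i\to C(\Gamma)$ for the map $p\mapsto Y_p|_\Gamma$.

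\begin{lemma}\label{le:quantile}
We have $(F_1)_*(\kappa_1^\xi|_{T_1})\leq(F_2)_*\kappa_2^\xi$.
\end{lemma}
\begin{proof}
Write $\kappa_i=\kappa_i^\xi$ and $m_i=\kappa_i(T_i)$. By \eqref{eq:marginals} the quantiles
\[
Q(s,z):=\min\{a\in\R:\kappa_i\{p:Y_p(z)\leq a\}\geq s\},\qquad 0<s<1,\ z\in\Gamma,
\]
do not depend on $i$. For $s<m_i$ let $t_i(s)$ be the smallest $t\in I_i$ with $\kappa_i(\gamma_i((0,t]))\geq s$. The function $t\mapsto Y_{\gamma_i(t)}(z)$ is continuous, so \eqref{eq:order} gives
\begin{equation}\label{eq:formula}
Q(s,z)=Y_{\gamma_i(t_i(s))}(z),\qquad 0<s<m_i,\ z\in\Gamma .
\end{equation}
(For $z=z_0$ both sides vanish.) The point on the right does not depend on $z$. Therefore $(F_i)_*(\kappa_i|_{T_i})$ is the image of the Lebesgue measure on $(0,m_i)$ under $s\mapsto Q(s,\cdot)$. This proves the claim if $m_1\leq m_2$.

Let $m_1>m_2$. Then $S_2\neq\emptyset$, so we are in case (A) and $y_2\in\Gamma$. By \eqref{eq:shadow} and \eqref{eq:order}, under $\kappa_2$ we have $Y_p(y_2)\leq\tau_2$ almost surely, with equality with probability $1-m_2$. By \eqref{eq:marginals} the same holds under $\kappa_1$. Choose $s\in(m_2,m_1)$ and set $p_*=\gamma_1(t_1(s))$. Then $Y_{p_*}(y_2)=Q(s,y_2)=\tau_2$. By \eqref{eq:order} in $M_1$, the point $p_*$ has $\kappa_1$--mass $1-m_2$, and all the remaining mass lies before it on $\gamma_1$. Thus $m_1=1$ and $Q(s,\cdot)=Y_{p_*}$ for all $s\in(m_2,1)$.

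It follows that, for every $z$, the law of $Y_p(z)$ under $\kappa_2|_{S_2}=\kappa_2-\kappa_2|_{T_2}$ is concentrated at $Y_{p_*}(z)$. Using a countable dense set of points $z$, we get $F_2(p)=F_1(p_*)$ for $\kappa_2$--almost every $p\in S_2$. Hence $(F_1)_*\kappa_1=(F_2)_*\kappa_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:law}]
Every $p\in\mathcal R_1(z_0)$ satisfies $|\xi(p)|<1$ and belongs to the set $T_1$ of its own arrival direction. We integrate Lemma \ref{le:quantile} with respect to $\sigma$ and use $D_p(z,w)=Y_p(w)-Y_p(z)$. This gives
\[
(\D_1)_*(\mu_1|_{\mathcal R_1(z_0)})\leq(\D_2)_*\mu_2
\]
for every admissible $z_0$. Choose a dense sequence of admissible points $z_j$ and a Borel partition of $M_1^{int}$ into sets $B_j\subset\mathcal R_1(z_j)$. By Lemma \ref{le:injective} the sets $\D_1(B_j)$ are Borel and disjoint. The measure $(\D_1)_*(\mu_1|_{B_j})$ is bounded by the restriction of $(\D_2)_*\mu_2$ to $\D_1(B_j)$. Summing over $j$ we obtain $(\D_1)_*\mu_1\leq(\D_2)_*\mu_2$. Both are probability measures, so they are equal.
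\end{proof}

\subsection{Topology}
We now work under the assumptions of Theorem \ref{th:main}. Since $M_i$ is connected and $\operatorname{supp}\mu_i=M_i$, the triangle inequality and the choices $p=z$ and $p=w$ show that
\begin{equation}\label{eq:support}
\text{the law of $D_p(z,w)$ under $\mu_i$ has the support }[-d_i(z,w),d_i(z,w)].
\end{equation}
Thus $d_1=d_2$ on $\Gamma\times\Gamma$. Letting $w\to z$ we see that the induced metrics on $\Gamma$ agree, and Proposition \ref{pr:law} applies. Taking the supports of the two measures we get
\begin{equation}\label{eq:sets}
\D_1(M_1)=\D_2(M_2).
\end{equation}

\begin{proposition}\label{pr:topology}
If \eqref{eq:sets} holds, then $\Psi:=\D_2^{-1}\circ\D_1:M_1\to M_2$ is a homeomorphism, $\Psi(M_1^{int})=M_2^{int}$, and $\Psi$ is the identity on $\Gamma$.
\end{proposition}
\begin{proof}
The first two claims follow from Lemma \ref{le:injective} and the invariance of domain. Since $d(z,w)=\max_pD_p(z,w)$, equation \eqref{eq:sets} by itself implies $d_1=d_2$ on $\Gamma\times\Gamma$. Hence $\D_1(z)=\D_2(z)$ for $z\in\Gamma$.
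\end{proof}

\subsection{Smooth structure}
We use travel time differences as coordinates, as in \cite{LS,HS}.

\begin{proposition}\label{pr:smooth}
If \eqref{eq:sets} holds, then $\Psi:M_1^{int}\to M_2^{int}$ is a diffeomorphism.
\end{proposition}
\begin{proof}
Let $p\in M_1^{int}$ and $q=\Psi(p)$. There is a non-empty open set $W\subset\Gamma$ such that $(p,z)$ and $(q,z)$ are both regular for all $z\in W$. In case (A) this follows from Lemma \ref{le:regular}(1),(2), because $r_p$ and $r_q$ have the same minimum points. In case (B) it follows from Lemma \ref{le:regular}(1),(3).

The covectors $\eta(z)=d_q\,d_2(q,z)$, $z\in W$, fill an open subset of $S_q^*M_2$. Such a set is not contained in an affine hyperplane. Hence there are $w_0,\dots,w_n\in W$ such that the covectors $\eta(w_k)-\eta(w_0)$, $1\leq k\leq n$, form a basis. Set
\[
H_i(x)=\big(d_i(x,w_k)-d_i(x,w_0)\big)_{k=1}^n,\qquad x\in M_i .
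\]
Then $H_2$ is a chart near $q$, the map $H_1$ is smooth near $p$, and $H_2\circ\Psi=H_1$. Thus $\Psi$ is smooth near $p$. The same argument applies to $\Psi^{-1}$.
\end{proof}

\subsection{Riemannian structure}
The next argument is the static form of the fact that an open piece of a light cone determines the cone, compare \cite{KLU}.

\begin{proposition}\label{pr:metric}
If \eqref{eq:sets} holds, then $\Psi:M_1\to M_2$ is a Riemannian isometry.
\end{proposition}
\begin{proof}
Let $\widetilde g=\Psi^*g_2$ on $M_1^{int}$, and let $p$ and $W$ be as in the previous proof. The function
\[
h(x)=d_1(x,z)-d_2(\Psi(x),z)
\]
does not depend on $z\in\Gamma$, and it is smooth near $p$. Differentiating at $p$ for $z\in W$, we find that
\[
|\eta-dh(p)|^2_{\widetilde g}=1
\]
for all $\eta$ in a non-empty open subset of the $g_1$--unit sphere of $T_p^*M_1$. This sphere is connected, so the identity holds on all of it by analyticity. Comparing $\eta$ with $-\eta$ gives $\langle\eta,dh(p)\rangle_{\widetilde g}=0$ for all $\eta$. Hence $dh(p)=0$, the two unit spheres agree, and $\widetilde g=g_1$ at $p$.

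Thus $\Psi$ is an isometry of the interiors, and by continuity it preserves the distances of $M_1$. It then preserves the distance to the boundary and the closest boundary points. In boundary normal coordinates it has the form $(z,t)\mapsto(\Psi(z),t)$. This map is smooth for small $t>0$, so it is smooth up to $t=0$. The same holds for its inverse.
\end{proof}

Proposition \ref{pr:law} gives $\Psi_*\mu_1=\mu_2$. Together with Propositions \ref{pr:topology}--\ref{pr:metric} this proves Theorem \ref{th:main}.

\medskip
With a fourth receiver the quantiles are not needed. This allows the events to be selected with an unknown bias, for instance one that depends on their distances to the receivers.

\begin{proposition}\label{pr:four}
Assume \textup{(A)} or \textup{(B)}, let $\operatorname{supp}\mu_i=M_i$, and let $a_i:M_i\times\Gamma^4\to(0,\infty)$ be continuous. Suppose that for every $\z\in\Gamma^4$ the image of the measure $a_i(\cdot,\z)\mu_i$ under $p\mapsto(D_p(z_0,z_k))_{k=1}^3$ does not depend on $i$. Then there is a Riemannian isometry $M_1\to M_2$ that is the identity on $\Gamma$.
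\end{proposition}
\begin{proof}
Fix an admissible $z_0$ and a point $z_*\in\Gamma\setminus\{z_0\}$. We repeat the proof of Lemma \ref{le:joint} with the weights, which tend to $a_i(\cdot,z_0,z_0,z_*,z)>0$. It shows that for every $z$ the laws of $(\xi(p),Y_p(z_*),Y_p(z))$ under $\mu_1$ and $\mu_2$ have the same null sets.

Let $K\subset\mathcal R_1(z_0)$ be a closed ball, and write $\Theta(p)=(\xi(p),Y_p(z_*))$. By Lemma \ref{le:injective}, $\Theta|_K$ has a continuous inverse $G$, and no point of $M_1\setminus K$ is mapped to $\Theta(K)$. Hence the event
\[
\Theta(p)\in\Theta(K),\qquad Y_p(z)\neq Y_{G(\Theta(p))}(z)
\]
is null for $\mu_1$, and so also for $\mu_2$. The event $\Theta(p)\in\Theta(K)$ has positive probability for $\mu_1$, and so also for $\mu_2$. Using a countable dense set of points $z$, we see that $\D_2(M_2)$ meets $\D_1(K)$. Every interior point is the center of arbitrarily small balls $K$ of this kind. By compactness $\D_1(M_1)\subset\D_2(M_2)$, and \eqref{eq:sets} follows by symmetry. We conclude by Propositions \ref{pr:topology}--\ref{pr:metric}.
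\end{proof}

\section{Proof of Theorem \ref{th:picks}}
We show that the three receiver data coincide. The first lemma deals with the mixing of the events and the second one with the timing errors.

\begin{lemma}\label{le:cumulant}
Let $z_0,z_1,z_2$ be distinct, and let $t_k=d(p,z_k)+\epsilon_k$, where $p,\epsilon_0,\epsilon_1,\epsilon_2$ are independent with laws $\mu,\nu_{z_0},\nu_{z_1},\nu_{z_2}$. Then $\mathcal C_\z$ determines the law of $(t_1-t_0,t_2-t_0)$.
\end{lemma}
\begin{proof}
We mark every event with its three errors and three detection indicators. The marked events form a Poisson process $\Pi$. If $m$ is its intensity, then $\log\E e^{\Pi(f)}=\int(e^f-1)\,dm$ for bounded $f$ that vanish outside a set of finite measure, see \cite[Chapters 3 and 5]{LP}. The expression \eqref{eq:corr} is a joint cumulant of order three. By independence the false alarms do not contribute to it. Therefore
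\[
\mathcal C_\z(f_0,f_1,f_2)=\rho\,q_{z_0}q_{z_1}q_{z_2}\int_\R\E\big[f_0(s)f_1(s+t_1-t_0)f_2(s+t_2-t_0)\big]\,ds .
\]
This determines the required law up to a positive factor, which is fixed by the total mass.
\end{proof}

Let $\Lambda=\{\lambda\in\R^3:\lambda_0+\lambda_1+\lambda_2=0\}$ and
\[
\Phi_j(\z,\lambda)=\int\exp\Big(i\sum_{k=0}^2\lambda_kd_j(p,z_k)\Big)\,d\mu_j(p),\qquad\z\in\Gamma^3,\ \lambda\in\Lambda,\ j=1,2 .
\]
This is the characteristic function of $P^j_\z$ at $(-\lambda_1,-\lambda_2)$. It is continuous in $(\z,\lambda)$ and real analytic in $\lambda$, and it equals $1$ if $z_0=z_1=z_2$. By Lemma \ref{le:cumulant}, for distinct receivers,
\begin{equation}\label{eq:char}
\Phi_1(\z,\lambda)\prod_k\widehat{\nu^1_{z_k}}(\lambda_k)=\Phi_2(\z,\lambda)\prod_k\widehat{\nu^2_{z_k}}(\lambda_k),\qquad\lambda\in\Lambda,
\end{equation}
where the hat denotes the characteristic function. The following argument is in the spirit of Kotlarski's lemma \cite{Kot}.

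\begin{lemma}\label{le:noise}
Equation \eqref{eq:char} implies $\Phi_1=\Phi_2$.
\end{lemma}
\begin{proof}
Choose $\varepsilon>0$ such that $\operatorname{Re}\Phi_j>0$ whenever $\max_k|\lambda_k|<\varepsilon$. On this set define $L=\log\Phi_1-\log\Phi_2$. For each $z$, the function $\chi_z=\log\widehat{\nu^2_z}-\log\widehat{\nu^1_z}$ is defined in some neighborhood of $0$. For distinct receivers, \eqref{eq:char} gives
\[
L(\z,\lambda)=\sum_k\chi_{z_k}(\lambda_k)\qquad\text{as germs at }\lambda=0 .
\]
Fix distinct points $w_0,w_1,w_2\in\Gamma$ and set
\[
\psi(z,t)=L\big((z,w_1,w_2),(t,-t,0)\big)-L\big((w_0,w_1,w_2),(t,-t,0)\big),\qquad|t|<\varepsilon .
\]
If $z\notin\{w_1,w_2\}$, the germ of $\psi(z,\cdot)$ at $0$ is $\chi_z-\chi_{w_0}$. The function
\[
A(\z,\lambda)=L(\z,\lambda)-\sum_k\psi(z_k,\lambda_k)
\]
is continuous, and it is analytic in $\lambda$. For a dense set of triples $\z$ its germ at $\lambda=0$ is $\sum_k\chi_{w_0}(\lambda_k)$. Hence $A$ does not depend on $\z$. The choice $\z=(w_0,w_0,w_0)$ shows that $A=0$.

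The choice $\z=(z,z,z)$ now gives $\sum_k\psi(z,\lambda_k)=0$ for all small $\lambda\in\Lambda$. Thus $\psi(z,\cdot)$ is linear. Since $\psi(z,-t)=\overline{\psi(z,t)}$, we have $\psi(z,t)=ic(z)t$ with $c(z)\in\R$. By analyticity
\[
\Phi_1(\z,\lambda)=\Phi_2(\z,\lambda)\exp\Big(i\sum_kc(z_k)\lambda_k\Big),\qquad\lambda\in\Lambda .
\]
In particular the law of $D_p(z,w)$ under $\mu_1$ is the translate by $c(z)-c(w)$ of its law under $\mu_2$. By \eqref{eq:support} both supports are intervals centered at $0$. Hence $c$ is constant, and $\Phi_1=\Phi_2$.
\end{proof}

Theorem \ref{th:picks} follows from Lemma \ref{le:noise} and Theorem \ref{th:main}.

\section{Proof of Theorem \ref{th:stab}}\label{se:stab}
Conditioning is not a stable operation. We replace it by the characterization of the monotone coupling through equality in Young's inequality, as in the duality theory of optimal transport \cite{V}.

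We use the following standard properties of a simple manifold \cite[Chapter 3]{PSU}. It is diffeomorphic to a ball, all geodesics are minimizing, and $d^2$ is smooth. The exit time is continuous on $SM$, and it is smooth on the closed set of inward pointing unit vectors at the boundary. Extending the geodesic through $p$ and $p'$ to the boundary in both directions gives, as in \cite{ILS},
\begin{equation}\label{eq:isometric}
\|D_p-D_{p'}\|_\infty=2d(p,p').
\end{equation}
It is therefore enough to find a coupling with $\int\|\D_1(p)-\D_2(q)\|_\infty\,d\pi\leq C\delta^\alpha$.

Below, $C$ and $c$ are positive constants that depend only on $(M_1,g_1)$. Let $R$ be the intrinsic diameter of $\Sigma$. In both manifolds the functions $Y_p$ are $1$--Lipschitz on $\Sigma$ and bounded by $R$. We may thus assume that $\delta$ is small. By Proposition \ref{pr:law} we may also assume that $\delta>0$. Set
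\[
\varepsilon=\delta^{2/5},\qquad\theta=\delta^{1/(10(2n+3))}.
\]
There are at least $c\varepsilon^{-1/2}$ disjoint balls of $M_1$ of radius $\varepsilon^{1/2}$ with centers on $\Sigma$. So we can choose $z_0\in\Sigma$ with $\mu_1(B(z_0,\varepsilon^{1/2}))\leq C\varepsilon^{1/2}$. We also choose $z_*\in\Sigma$ with $d_1(z_0,z_*)\geq c$. Let $p$ and $q$ have the laws $\mu_1$ and $\mu_2$, and write
\[
X=Y_p,\qquad X'=Y_q,\qquad\xi=dX(z_0).
\]

\subsection{Arrival directions}
Identify $T_{z_0}\Sigma$ and its dual with $\R^{n-1}$ by an orthonormal basis $(e_j)$. For $|e|\leq1$ put $z(e)=\exp^\Sigma_{z_0}(\varepsilon e)$, and define $\xi'=(\varepsilon^{-1}X'(z(e_j)))_{j=1}^{n-1}$.

\begin{lemma}\label{le:holder}
For every $z\in\Sigma$ and every bounded $\frac12$--H\"older function $f$ on $\R^n$,
\[
|\E f(\xi,X(z))-\E f(\xi',X'(z))|\leq C\theta\|f\|_{C^{1/2}} .
\]
\end{lemma}
\begin{proof}
The Hessian of $r_p$ is bounded by $C/r_p$. Hence $|\varepsilon^{-1}X(z(e))-\xi\cdot e|$ is at most $C\varepsilon^{1/2}$ if $d_1(p,z_0)\geq\varepsilon^{1/2}$, and it is always at most $2$. By the choice of $z_0$,
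\[
\E|\varepsilon^{-1}X(z(e))-\xi\cdot e|^2\leq C\varepsilon^{1/2},\quad\text{and so}\quad\varepsilon^{-2}\,\E\Big|X(z(e))-\sum_j(e\cdot e_j)X(z(e_j))\Big|^2\leq C\varepsilon^{1/2}.
\]
The last expectation is a combination of second moments, and by the definition of $\delta$,
\begin{equation}\label{eq:moments}
|\E X(z)X(w)-\E X'(z)X'(w)|\leq C\delta,\qquad z,w\in\Sigma .
\end{equation}
Therefore $\E|\varepsilon^{-1}X'(z(e))-\xi'\cdot e|^2\leq C(\varepsilon^{1/2}+\delta\varepsilon^{-2})\leq C\delta^{1/5}$.

The laws of $(X(z(e)),X(z))$ and $(X'(z(e)),X'(z))$ are $\delta$--close in $W_1$. Writing $k=|k|e$ and combining these estimates, we get
\[
\big|\E e^{i(k\cdot\xi+\lambda X(z))}-\E e^{i(k\cdot\xi'+\lambda X'(z))}\big|\leq C\delta^{1/10}(|k|+|\lambda|),\qquad(k,\lambda)\in\R^{n-1}\times\R .
\]
Both random vectors lie in a fixed ball, so we may assume that $f$ is supported in a fixed larger ball. We mollify $f$ at the scale $h$ and use Fourier inversion. This bounds the difference in the claim by $C(h^{1/2}+\delta^{1/10}h^{-n-1})\|f\|_{C^{1/2}}$. Take $h=\theta^2$.
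\end{proof}

\subsection{Construction of the coupling}
\begin{lemma}\label{le:locate}
There is a map $x:\R^{n-1}\times\R\to M_1$ such that $p=x(\xi,X(z_*))$,
\begin{equation}\label{eq:locate}
d_1\big(x(\zeta,u),x(\widetilde\zeta,\widetilde u)\big)\leq C\big(|\zeta-\widetilde\zeta|^{1/2}+|u-\widetilde u|\big),
\end{equation}
and $G_z(\zeta,u):=Y_{x(\zeta,u)}(z)$ is non-decreasing in $u$ for all $\zeta$ and all $z\in\Sigma$.
\end{lemma}
\begin{proof}
We project $\zeta$ to the closed unit ball and let $v$ be the inward unit vector at $z_0$ with this tangential part. The map $\zeta\mapsto v$ is $\frac12$--H\"older. Let $\gamma_v:\R\to M_1$ be the geodesic, extended as a constant before the time $0$ and after its exit time. It is Lipschitz in $(v,t)$. Set
\[
U(v,t)=t-d_1(\gamma_v(t),z_*).
\]
Where $\gamma_v$ is constant, $\p_tU=1$. At interior points $\p_tU=\frac12|w_0-w_*|^2$, where $w_0$ and $w_*$ are the unit vectors at $\gamma_v(t)$ that point to $z_0$ and $z_*$. The exit point is uniformly continuous on $SM_1$ and $d_1(z_0,z_*)\geq c$, so $\p_tU\geq c$. Thus the equation $U(v,t)=u$ has a unique solution $t(v,u)$, and it is Lipschitz in $(v,u)$ and increasing in $u$. We set $x(\zeta,u)=\gamma_v(t(v,u))$. The monotonicity of $G_z$ follows from the triangle inequality.
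\end{proof}

Fix $z\in\Sigma$, and let $L\geq1$ be a Lipschitz constant of $G_z$ in $u$, with $L\leq C$. Define
\[
a(\zeta,u)=\int_0^uG_z(\zeta,s)\,ds,\qquad b(\zeta,y)=\max_{|s|\leq3R}\big(sy-a(\zeta,s)\big),
\]
and
\[
\Delta(\zeta,u,y)=a(\zeta,u)+b(\zeta,y)-uy=\max_{|s|\leq3R}\int_u^s\big(y-G_z(\zeta,s')\big)\,ds' .
\]
Let $|u|,|y|\leq R$. If $y=G_z(\zeta,u)$, then $\Delta=0$ by monotonicity. In general, the choice $s=u+(y-G_z(\zeta,u))/L$ gives
\[
\Delta(\zeta,u,y)\geq\frac1{2L}|y-G_z(\zeta,u)|^2 .
\]
By Lemma \ref{le:locate} we have $\Delta(\xi,X(z_*),X(z))=0$. The $C^{1/2}$--norms of $a$ and $b$ on the relevant bounded set are at most $C$. We apply Lemma \ref{le:holder} to $a$ and $b$, after a cutoff, and \eqref{eq:moments} to the term $uy$. This gives $\E\Delta(\xi',X'(z_*),X'(z))\leq C\theta$. Hence the random point $\widehat p=x(\xi',X'(z_*))\in M_1$ satisfies
\[
\E|X'(z)-Y_{\widehat p}(z)|^2\leq C\theta,\qquad z\in\Sigma .
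\]
A $2$--Lipschitz function $w$ on $\Sigma$ with $|w|\leq2R$ satisfies $\|w\|_\infty^{n+1}\leq C\int_\Sigma w^2$. Integrating in $z$ and using Jensen's inequality, we obtain
\begin{equation}\label{eq:close}
\E\|X'-Y_{\widehat p}\|_\infty\leq C\theta^{1/(n+1)} .
\end{equation}

By Lemma \ref{le:holder} and the Kantorovich--Rubinstein theorem, the laws of $(\xi,X(z_*))$ and $(\xi',X'(z_*))$ are $C\theta$--close in $W_1$. By disintegration, an optimal coupling of these laws lifts to a coupling $\pi$ of $\mu_1$ and $\mu_2$. Under $\pi$ we have $\E d_1(p,\widehat p)\leq C\theta^{1/2}$ by \eqref{eq:locate}. Together with \eqref{eq:close} this gives
\[
\E\|\D_1(p)-\D_2(q)\|_\infty\leq2\E\|X-X'\|_\infty\leq C\theta^{1/(n+1)}=C\delta^\alpha .
\]
By \eqref{eq:isometric}, Theorem \ref{th:stab} is proved.

\medskip
We close with the consequence for finitely many events with exact times. Take an $h$--net of $\Sigma$ with $O(h^{1-n})$ points, and record $\lceil h^{-7}\rceil$ independent events with each triple from the net. This makes $N=O(h^{-3n-4})$ events in total. By Hoeffding's inequality, with probability tending to one as $h\to0$, the empirical frequencies of all squares of an $h$--grid in $[-R,R]^2$ are correct up to $h^3$. All empirical laws are then $O(h)$--close to the true ones in $W_1$. The map $\z\mapsto P_\z$ is Lipschitz with a universal constant. So every simple model with the given boundary metric that fits the empirical laws up to $O(h)$ has $\delta=O(h)$, and its error in Theorem \ref{th:stab} is $O(N^{-\alpha/(3n+4)})$.

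\end{document}
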